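\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}

\newcommand{\ha}{\mathsf{HA}}
\newcommand{\pa}{\mathsf{PA}}
\newcommand{\iGL}{\mathsf{iGL}}
\newcommand{\iGLC}{\mathsf{iGLC}}
\newcommand{\iH}{\mathsf{iH}}
\newcommand{\iPH}{\mathsf{iPH}}
\newcommand{\bb}{\blacksquare}
\newcommand{\slsh}[1]{\langle #1\rangle}
\newcommand{\fin}{\hfill$\lozenge$}
\setlist[itemize]{itemsep=0pt,topsep=2pt}

\begin{document}

\begin{center}
{\Large Provability Logic and the Self-Completion of Heyting Arithmetic}

\medskip
Claude. Autonomous unpublished manuscript
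\end{center}

\begin{center}\textbf{Abstract}\end{center}
{\footnotesize
We determine the provability logic of $\ha^\ast$, the extension of Heyting Arithmetic that proves its own completeness. It is axiomatized over $\iGLC$ by one scheme, and it is decidable. More generally, we determine the joint logic of ordinary and fast provability in $\ha^\ast$, whose fast fragment was identified by Visser and Zoethout. The results extend to $U^\ast$ for extensions $U$ of $\ha$ by $\Pi_2$-axioms. For ordinary provability, no soundness assumption on $U$ is needed.

The same argument gives a short proof of Mojtahedi's result that the provability logic of $\ha$ is decidable, with explicit axioms, and shows that this logic is also the fast provability logic of $\ha$. Finally, we refute Iemhoff's conjecture that $\iPH$ is the preservativity logic of $\ha$.

\textit{Keywords \& Phrases}. Provability Logic, Heyting Arithmetic, Completeness Principle, Preservativity

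\tableofcontents}

\section{Introduction}

G\"odel's incompleteness theorems rest on the fact that an arithmetical theory $T$ can express its own provability by a formula $\Box_T$. The provability logic of $T$ collects the propositional schemes about $\Box_T$ that $T$ proves. Solovay \cite{Sol} showed that for Peano Arithmetic $\pa$, these are the theorems of L\"ob's logic. For intuitionistic theories such as Heyting Arithmetic $\ha$, the answer varies with the theory, and few cases have been settled.

Among the intuitionistic theories are some that prove the completeness principle $A\to\Box A$. Visser \cite{Vis82} constructed such a theory $U^\ast$ from a given theory $U$, and found the provability logic of $\pa^\ast$. The basic logic for these theories is $\iGLC$, which adds the completeness principle to intuitionistic L\"ob logic $\iGL$. Visser and Zoethout \cite[Theorem 3.3.4]{VZ} proved $\iGLC$ arithmetically complete for $\Sigma_1$-sound theories in which $\Box$ comes with a second predicate $\triangle$. This predicate must also satisfy the completeness principle, and it must be absorbed by $\Box$, in the sense that $\Box\triangle S\to\Box S$ for $S\in\Sigma_1$. In $\ha^\ast$, one can take fast provability for $\Box$ and ordinary provability for $\triangle$. Their theorem describes only the first of these. The logic of the second, which is the provability logic of $\ha^\ast$, is left open in \cite[Remark 4.2.3]{VZ}.

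There have been two advances since. Ardeshir and Mojtahedi \cite{AM19} determined the logic of $\ha^\ast$ for $\Sigma_1$-realizations, building on their result \cite{AM18} for $\ha$. Mojtahedi \cite{Moj} then axiomatized the full provability logic of $\ha$ and proved it decidable. Neither result settles the case of $\ha^\ast$. The logic for $\Sigma_1$-realizations is strictly too large (Remark \ref{rem:differ}), and a counterexample for $\ha$ can be used for $\ha^\ast$ only if its sentences lie in the range of the translation that defines $\ha^\ast$.

Our main goal is to solve this problem. We show that the provability logic of $\ha^\ast$ is $\iGLC$ together with the scheme
\[
\Box g\bigl(\Box B\wedge((D\to B)\to D)\bigr)\ \to\ \Box g\Bigl(\bigvee_i(B\to C_i)\vee\bigvee_j M_j\Bigr).
\]
Here $D$ is $\bigvee_iC_i\vee\bigvee_jM_j$, each $M_j$ starts with a box, and $g$ is a composition of operations $A\mapsto C\vee A$ and $A\mapsto(\Box C\to A)$. Our completeness theorem (Theorem \ref{thm:main}) also gives the joint logic of ordinary provability and any predicate that absorbs it. It applies to both $U^\ast$ and $U$, for every extension $U$ of $\ha$ by a recursively enumerable set of $\Pi_2$-sentences. Some restriction on $U$ is unavoidable, since $\pa^\ast$ has a different logic.

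Several ideas in the proof come from earlier work. As in \cite{Moj}, we realize the proposition letters by propositional combinations of $\Sigma_1$-sentences. The passage from Visser's rules to an extension property follows Iemhoff \cite{Iem01}, and the passage from there to a substitution is a variant of Ghilardi's theorem \cite{Ghi}, which Mojtahedi relativized for his proof. Our Solovay function carries a bound in the manner of Berarducci \cite{Ber}. The axioms that connect the two modalities are Lindstr\"om's \cite{Lin}; see also \cite{HP}. The treatment of unsound theories follows \cite{Vis84}. The main new step is an explicit substitution (Lemma \ref{lem:def}) whose values are fixed by the translation that defines $U^\ast$ (Lemma \ref{lem:inv}). We do not rely on the completeness theorems of \cite{AM18,AM19,Moj,VZ}.

The paper is organized as follows. Section \ref{sec:pre} fixes notation, introduces the logics and proves their soundness. Section \ref{sec:cert} is purely modal: it attaches a finite tree and a substitution to each unprovable sentence. In Section \ref{sec:ct}, we transfer these to arithmetic and prove the completeness theorem. Section \ref{sec:app} contains the applications to $\ha^\ast$ and $\ha$, and a counterexample to Iemhoff's conjecture on preservativity.

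\section{Prerequisites}\label{sec:pre}

We recall the arithmetical background in Section \ref{sec:arith} and define the modal logics in Section \ref{sec:logics}. Section \ref{sec:sound} proves soundness by known methods. Our metatheory is classical.

\subsection{Theories and Provability Predicates}\label{sec:arith}

We follow the conventions of \cite[Section 2]{VZ}. In particular, $\Box_TA$ has the same free variables as $A$. Formulae built from $\Sigma_1$-formulae by $\wedge$, $\vee$ and $\exists$ are also counted as $\Sigma_1$.

\begin{defi}
A \emph{$\Pi_2$-extension of $\ha$} is a theory $U=\ha+\Gamma$, where $\Gamma$ is given by an effective enumeration that verifiably lists only $\Pi_2$-sentences. Let $\Gamma_n$ be the finite part of $\Gamma$ listed by stage $n$. We write $U^c$ for $\pa+\Gamma$, and $U^c_n$ for the classical theory $\mathrm{I}\Sigma_{n+1}+\Gamma_n$. \fin
\end{defi}

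From now on, $U$ is such a theory. We use the following standard facts. Item (i) is Friedman's theorem \cite{Fri}, whose proof is unaffected by $\Pi_2$-axioms. For item (ii), see \cite{HaPu,Vis02}.

\begin{prop}\label{prop:standard}
The following hold, verifiably in $\pa$.
\begin{itemize}
\item[\textup{(i)}] Every $\Pi_2$-sentence provable in $U^c$ is provable in $U$.
\item[\textup{(ii)}] \textup{(Reflection)} For every sentence $A$, finite subtheory $V$ of $U$ and number $n$, we have $\vdash_U\Box_VA\to A$ and $\vdash_{U^c}\Box_{U^c_n}A\to A$.
\end{itemize}
\end{prop}

By (i), an implication between $\Sigma_1$-sentences is provable in $\ha$ as soon as it is provable in $\pa$. We shall use this without further mention.

The translation $A\mapsto A^U$ fixes atomic formulae, commutes with $\wedge$, $\vee$ and $\exists$, and satisfies
\[
(A\to B)^U=(A^U\to B^U)\wedge\Box_U(A^U\to B^U),\qquad(\forall x\,A)^U=\forall x\,A^U\wedge\Box_U\forall x\,A^U.
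\]
The \emph{self-completion} $U^\ast$ consists of the formulae $A$ with $\vdash_UA^U$. The next proposition is from \cite{Vis82}; see \cite[Section 2.2]{VZ}.

\begin{prop}\label{prop:star}
We have $\ha\subseteq U^\ast$. For all sentences $A$ and $\Sigma_1$-sentences $S$,
\[
\vdash_{U^\ast}A\to\Box_{U^\ast}A,\qquad\vdash_\ha\Box_{U^\ast}A\leftrightarrow\Box_UA^U,\qquad\vdash_\ha S\leftrightarrow S^U.
\]
In particular, $\vdash_\ha\Box_{U^\ast}S\leftrightarrow\Box_US$.
\end{prop}

\begin{defi}
Let $T$ be $U$ or $U^\ast$. Let $P(x)$ be a $\Sigma_1$-formula, and write $\bb A$ for $P(\ulcorner A\urcorner)$. We say that $\bb$ \emph{absorbs} $\Box_T$ if, for all sentences $A$ and $B$, the theory $\ha$ proves
\[
\Box_TA\to\bb A,\qquad\bb(A\to B)\to(\bb A\to\bb B),\qquad\bb\Box_TA\leftrightarrow\bb A.\tag*{$\lozenge$}
\]
\end{defi}

The main example is \emph{fast provability} $\Box^f_TA$, which says that $\Box_T^{k+1}A$ holds for some $k$. By \cite[Lemma 2.3.4]{VZ}, it absorbs $\Box_T$, and if $T$ is $\Sigma_1$-sound, then $\Box^f_TA$ is true only if $\vdash_TA$. So if $U$ is $\Sigma_1$-sound, then $T$ proves none of the sentences $(\Box^f_T)^n\bot$.

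\subsection{The Modal Logics}\label{sec:logics}

The unimodal language has proposition letters, $\bot$, $\wedge$, $\vee$, $\to$ and $\Box$. The bimodal language also has $\bb$. The logic $\iGL$ extends intuitionistic propositional logic by $\Box(A\to B)\to(\Box A\to\Box B)$ and L\"ob's axiom $\Box(\Box A\to A)\to\Box A$. It proves $\Box A\to\Box\Box A$. The logic $\iGLC$ has the further axiom $A\to\Box A$. All our logics are closed under modus ponens and necessitation.

\begin{defi}
A sentence is \emph{boxed} if it has the form $\Box A$ or $\bb A$. A \emph{guard} is a finite, possibly empty, composition of operations $A\mapsto C\vee A$ and $A\mapsto(M\to A)$, where $C$ is arbitrary and $M$ is boxed. \fin
\end{defi}

Let $B,C_1,\dots,C_m$ be arbitrary and let $M_1,\dots,M_k$ be boxed, where $m,k\geq0$. Put $D=\bigvee_iC_i\vee\bigvee_jM_j$. We consider two versions of Visser's rule, and Leivant's rule:
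\[
(\mathrm V^\ast)\ \ \frac{\Box B\wedge((D\to B)\to D)}{\bigvee_i(B\to C_i)\vee\bigvee_jM_j}\qquad
(\mathrm V)\ \ \frac{(D\to B)\to D}{\bigvee_i(B\to C_i)\vee\bigvee_jM_j}\qquad
(\mathrm{Le})\ \ \frac{A}{\Box A}.
\]
The \emph{guarded axioms} for a rule are the sentences $\Box g(P)\to\Box g(Q)$, where $g$ is a guard and $P/Q$ is an instance of the rule.

\begin{defi}
\begin{itemize}
\item[(i)] $\iH^\ast$ is $\iGLC$ plus the guarded axioms for $(\mathrm V^\ast)$.
\item[(ii)] $\iH$ is $\iGL$ plus the guarded axioms for (V) and (Le).
\item[(iii)] $\iH^\ast_2$ and $\iH_2$ have the schemes of $\iH^\ast$ and $\iH$ respectively, read in the bimodal language. In addition, they have the axioms of $\iGL$ for $\bb$, and
\[
\Box A\to\bb A,\qquad\bb A\to\Box\bb A,\qquad\bb\Box A\leftrightarrow\bb A.\tag*{$\lozenge$}
\]
\end{itemize}
\end{defi}

\begin{conv}
We treat the four logics together. In the \emph{starred case}, $T$ is $U^\ast$ and $\Lambda$ is $\iH^\ast$ or $\iH^\ast_2$. In the \emph{plain case}, $T$ is $U$ and $\Lambda$ is $\iH$ or $\iH_2$. If $\Lambda$ is bimodal, we fix a predicate $\bb$ that absorbs $\Box_T$. Otherwise, all clauses about $\bb$ are to be ignored. \fin
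\end{conv}

A \emph{realization} $\sigma$ assigns arithmetical sentences to the proposition letters. It extends to all modal sentences by commuting with the connectives, reading $\Box$ as $\Box_T$, and reading $\bb$ as the fixed predicate. The \emph{provability logic} of $T$ consists of the unimodal $A$ such that $\vdash_T\sigma A$ for all $\sigma$. The \emph{joint logic} of $\Box_T$ and $\bb$ consists of the bimodal $A$ with this property.

\subsection{Preservativity and Soundness}\label{sec:sound}

For arithmetical sentences $A$ and $B$, we write $A\rhd B$ if $\vdash_US\to A$ implies $\vdash_US\to B$ for every $\Sigma_1$-sentence $S$. This relation is transitive and contains $U$-provable implication. For $U=\ha$, the following lemma is known \cite{Vis02,Iem03}. We include the proof, which uses de Jongh's translation, in order to cover the axioms in $\Gamma$.

\begin{lem}\label{lem:pres}
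The following hold, verifiably in $\pa$, where $S$ and the $S_j$ are $\Sigma_1$-sentences.
\begin{itemize}
\item[\textup{(i)}] $A\rhd(A\wedge\Box_UA)$.
\item[\textup{(ii)}] If $A\rhd B$, then $(S\to A)\rhd(S\to B)$.
\item[\textup{(iii)}] If $A\rhd B$, then $(C\vee A)\rhd(C\vee B)$.
\item[\textup{(iv)}] If $D=\bigvee_iC_i\vee\bigvee_jS_j$, then $((D\to B)\to D)\rhd\bigl(\bigvee_i(B\to C_i)\vee\bigvee_jS_j\bigr)$.
\end{itemize}
\end{lem}
\begin{proof}
Item (i) follows from formalized $\Sigma_1$-completeness, and (ii) from the closure of $\Sigma_1$ under conjunction.

Let $V$ be a finite set of axioms of $U$, large enough to be verifiably $\Sigma_1$-complete, and let $\chi$ be a sentence. Let $\slsh\chi$ fix atomic formulae and commute with $\wedge$, $\vee$ and $\exists$, and put
\begin{align*}
\slsh\chi(A\to B)&=(\slsh\chi A\to\slsh\chi B)\wedge\Box_V(\chi\to(A\to B)),\\
\slsh\chi\forall x\,A&=\forall x\,\slsh\chi A\wedge\Box_V(\chi\to\forall x\,A).
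\end{align*}
By induction on formulae, $U^c$ proves $\slsh\chi A\to\Box_V(\chi\to A)$ for all $A$, and $\slsh\chi S\leftrightarrow S$ for $S\in\Sigma_1$. By induction on derivations, $\Pi\vdash_VA$ implies $\slsh\chi\Pi\vdash_{U^c}\slsh\chi A$. In the introduction rules for $\to$ and $\forall$, the second conjunct follows from the formulae $\Box_V(\chi\to C)$ for $C\in\Pi$. An induction axiom for $A$ is handled by the same observation and induction on $\slsh\chi A$. An axiom $\forall x\,S$ from $\Gamma$ is handled by $\slsh\chi S\leftrightarrow S$.

For (iii), suppose that $\vdash_US\to C\vee A$, and choose $V$ to contain the axioms used. Taking $\chi=\top$, we find that $U^c$, and hence $U$, proves $S\to\Box_VC\vee\Box_VA$. By reflection, $U$ proves $\Box_VC\to C$ and $\Box_VA\to A$. Since $A\rhd B$, it also proves $\Box_VA\to B$.

For (iv), suppose that $\vdash_VS\to((D\to B)\to D)$, and take $\chi=B$. Since $B\to(D\to B)$ is a tautology, $U^c$ proves $S\to((\slsh BD\to\slsh BB)\to\slsh BD)$. By classical logic, it proves $S\to\slsh BD$, and therefore $S\to\bigvee_i\Box_V(B\to C_i)\vee\bigvee_jS_j$. Now $U$ proves this as well, and we apply reflection.
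\end{proof}

\begin{prop}\label{prop:sound}
If $\vdash_\Lambda A$, then $\vdash_T\sigma A$ for every realization $\sigma$.
\end{prop}
\begin{proof}
Both predicates satisfy the derivability conditions, and hence L\"ob's axiom. In view of Proposition \ref{prop:star}, only the guarded axioms need attention. In the plain case, Lemma \ref{lem:pres} shows in $\pa$ that $\sigma g(P)\rhd\sigma g(Q)$. Taking $S=\top$, we get $\Box_U\sigma g(P)\to\Box_U\sigma g(Q)$.

In the starred case, write $A'$ for $(\sigma A)^U$. It suffices to show $g(P)'\rhd g(Q)'$ in $\pa$. If $M$ is boxed, then $M'$ is equivalent to a $\Sigma_1$-sentence, and $(\Box B)'$ is equivalent to $\Box_UB'$. Under the assumption $\Box_UB'$, the sentence $(D\to B)'$ is equivalent to $D'\to B'$. So $P'$ implies $(D'\to B')\to D'$. We apply (iv), and then (i) and (iii) to each disjunct $B'\to C_i'$, to obtain $P'\rhd Q'$. Finally, if $A'\rhd B'$, then $(C\vee A)'\rhd(C\vee B)'$ by (iii), and $(M\to A)'\rhd(M\to B)'$ by (ii) and (i).
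\end{proof}

\section{Finite Certificates of Unprovability}\label{sec:cert}

A finite Kripke countermodel does not carry enough information for our purposes, because arithmetic has Kripke models of many other shapes, and our realization must behave correctly on all of them. In Sections \ref{sec:closed} and \ref{sec:construct}, we therefore equip each node of a countermodel with a stock of permitted truth assignments. In Section \ref{sec:label}, we use these stocks to define a valuation on all relevant Kripke models at once.

\subsection{Closed Theories}\label{sec:closed}

\begin{defi}
A \emph{$\Lambda$-theory} is a set $\Theta\supseteq\Lambda$ of modal sentences that is closed under modus ponens. It is \emph{prime} if $\bot\notin\Theta$, and $A\vee B\in\Theta$ implies $A\in\Theta$ or $B\in\Theta$. It is \emph{closed} if $g(P)\in\Theta$ implies $g(Q)\in\Theta$ for every guarded axiom $\Box g(P)\to\Box g(Q)$ of $\Lambda$. We put $\Theta^\Box=\{A\mid\Box A\in\Theta\}$ and $\Theta^\bb=\{A\mid\bb A\in\Theta\}$. For any set $\Theta$ of sentences, $\beta(\Theta)$ is the set of its boxed members. \fin
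\end{defi}

For every $\Lambda$-theory $\Theta$, the sets $\Theta^\Box$ and $\Theta^\bb$ are closed $\Lambda$-theories; for the latter, use $\bb A\leftrightarrow\bb\Box A$. Moreover, $\beta(\Theta)\subseteq\Theta^\Box\subseteq\Theta^\bb$.

Now let $\Delta$ be closed. Then $\Delta\subseteq\Delta^\Box$, by the completeness principle or by (Le). The guards $M\to(\cdot)$ ensure that any extension of $\Delta$ generated by boxed sentences is closed. The guards $C\vee(\cdot)$ ensure that $\{A\mid C\vee A\in\Delta\}$ is a closed extension of $\Delta$.

\begin{lem}\label{lem:between}
If $\Delta$ is closed and $\Theta\supseteq\Delta$ is prime, then there is a closed prime $\Delta'$ with $\Delta\subseteq\Delta'\subseteq\Theta$ and $\beta(\Delta')=\beta(\Theta)$.
\end{lem}
\begin{proof}
Let $\Delta'$ be maximal among the closed theories between $\Delta$ and $\Theta$. By maximality, it contains $\beta(\Theta)$. Suppose that $A\vee B\in\Delta'$ and $A\notin\Delta'$. Then $\{C\mid B\vee C\in\Delta'\}$ is a proper closed extension of $\Delta'$, so it contains some $C\notin\Theta$. As $\Theta$ is prime, the closed extension $\{D\mid C\vee D\in\Delta'\}$ of $\Delta'$ is included in $\Theta$, so it equals $\Delta'$. It contains $B$, whence $B\in\Delta'$.
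\end{proof}

\begin{lem}\label{lem:fast}
If $\Theta$ is a $\Lambda$-theory and $\bb B\notin\Theta$, then there is a closed prime $\Delta\supseteq\Theta^\bb$ with $\Delta^\Box=\Delta$, $\bb B\in\Delta$ and $\Box B\notin\Delta$.
\end{lem}
\begin{proof}
The closed theory generated by $\Theta^\bb$ and $\bb B$ contains no sentence $\Box^kB$ with $k\geq1$. Otherwise, $\bb(\bb B\to\Box^kB)\in\Theta$, and since $\vdash_\Lambda\bb\Box^kB\leftrightarrow\bb B$, L\"ob's axiom would give $\bb B\in\Theta$. Let $\Delta$ be maximal among its closed extensions that omit all these sentences. The theory $\Delta^\Box\supseteq\Delta$ omits them too, so $\Delta^\Box=\Delta$. Since $\Box^kB$ implies $\Box^{k+1}B$, some prime extension of $\Delta$ omits them all. By Lemma \ref{lem:between} and maximality, $\Delta$ is prime.
\end{proof}

\subsection{Construction of a Certificate}\label{sec:construct}

\begin{defi}
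A \emph{marked tree} is a finite tree $(F,\leq)$ with root $r$, each of whose edges is marked as \emph{local}, \emph{modal} or \emph{fast}. We speak of local, modal and fast children accordingly, and call a node \emph{fast} if it is a fast child. Fast nodes may not have local children. If $\Lambda$ is unimodal, there are no fast edges.

We write $s\preceq t$ if $s\leq t$ and all edges between $s$ and $t$ are local. We write $s\sqsubset t$ if either $s\leq t$ and $s\npreceq t$, or $s=t$ and this node is fast. Let $d(s)$ be the largest number of non-local edges on a path going up from $s$. \fin
\end{defi}

Fix a modal sentence $A$. Let $X$ consist of the sentences $B$ and $\Box B$, where $B$ is a subsentence of $A$.

\begin{defi}
A \emph{type} is a set $w\subseteq X$ with $\bot\notin w$ that satisfies the following conditions for the conjunctions, disjunctions and implications in $X$:
\begin{itemize}
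\item[(i)] $C\wedge D\in w$ iff $C\in w$ and $D\in w$;
\item[(ii)] $C\vee D\in w$ iff $C\in w$ or $D\in w$;
\item[(iii)] if $D\in w$, then $(C\to D)\in w$; and if $C\in w$ and $(C\to D)\in w$, then $D\in w$.
\end{itemize}
A type $w$ \emph{fits} a set $z\subseteq X$ if $w\subseteq z$ and $C\in w$ for every implication $C\to D$ in $z\setminus w$. \fin
\end{defi}

One may think of $z$ as the set of sentences forced strictly above some node, and of $w$ as the set forced at the node itself.

\begin{defi}
A \emph{certificate} for $A$ is a marked tree $F$ together with, for each $t\in F$, a set $K_t$ of types, a type $w_t\in K_t$ and a set $\rho_t\subseteq X$, subject to the following conditions.
\begin{itemize}
\item[(C1)] $A\notin w_r$. If $s\leq t$, then $K_t\subseteq K_s$ and $\beta(w_s)\subseteq\beta(w_t)$.
\item[(C2)] For every $Z\subseteq K_t$, some $w\in K_t$ with $\beta(w)=\beta(w_t)$ fits $\rho_t\cap\bigcap Z$. Here $\bigcap\emptyset=X$.
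\item[(C3)] If $t$ is not fast, then $w_t$ fits $z_t:=\rho_t\cap\bigcap\{w_v\mid t\prec v\}$.
\item[(C4)] If $\Box B\in w_s$ and $s\sqsubset t$, then $B\in\bigcap K_t$. If $\Box B\in X\setminus w_s$, then $s$ has a modal child $t$ with $B\notin w_t$.
\item[(C5)] If $\bb B\in w_s$ and $t>s$ is fast, then $\Box B\in w_t$. If $\bb B\in X\setminus w_s$, then $s$ has a fast child $t$ with $\Box B\notin w_t$.
\item[(C6)] In the plain case, $\rho_s=X$. In the starred case, $\rho_s\subseteq\bigcap K_t$ whenever $s\sqsubset t$, and for $\Box B\in X$ we have $B\in\rho_s$ iff $\Box B\in w_s$. \fin
\end{itemize}
\end{defi}

\begin{prop}\label{prop:cert}
If $\nvdash_\Lambda A$, then $A$ has a certificate in which every node has at most $|X|$ children and every branch has at most $(|X|+1)^2$ nodes. If $\nvdash_\Lambda\Box^n\bot\to A$, then we can also arrange that $d(r)<n$.
\end{prop}
\begin{proof}
We build $F$ from the root upwards. Each node $t$ receives a prime theory $\Theta_t$. If $r\npreceq t$, it also receives a closed prime theory $\Delta_t\subseteq\Theta_t$ with $\beta(\Delta_t)=\beta(\Theta_t)$. Choose $\Theta_r$ with $A\notin\Theta_r$ and, for the second statement, with $\Box^n\bot\in\Theta_r$. A node $s$ gets the following children.
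\begin{itemize}
\item[(a)] If $s$ is not fast, then for each implication $C\to D$ in $X\setminus\Theta_s$ with $C\notin\Theta_s$, it gets a local child $t$ with $\Theta_s\cup\{C\}\subseteq\Theta_t$ and $D\notin\Theta_t$. If $\Delta_s$ is defined, choose $\Delta_t\supseteq\Delta_s$ by Lemma \ref{lem:between}.
\item[(b)] For each $\Box B\in X\setminus\Theta_s$, it gets a modal child $t$ with $\Theta_s^\Box\cup\{\Box B\}\subseteq\Theta_t$ and $B\notin\Theta_t$. This is possible by L\"ob's axiom. Choose $\Delta_t\supseteq\Theta_s^\Box$ by Lemma \ref{lem:between}.
\item[(c)] For each $\bb B\in X\setminus\Theta_s$, it gets a fast child $t$, where $\Theta_t=\Delta_t$ is given by Lemma \ref{lem:fast}.
\end{itemize}
Along every edge, $\beta(\Theta_t)$ can only grow, and hence so can $\Theta^\Box_t$. The same holds for $\Delta_t$ where it is defined, since $\Delta_s\subseteq\Delta_s^\Box\subseteq\Theta_s^\Box\subseteq\Theta_s^\bb$. It follows that
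\begin{equation}\label{eq:box}
s\sqsubset t\quad\text{implies}\quad\Theta_s^\Box\subseteq\Delta_t.
\end{equation}
Put $w_t=\Theta_t\cap X$. The pair $(|\beta(w_t)|,|w_t|)$ increases lexicographically along every edge, which gives the bound on branches. If $\Box^n\bot\in\Theta_r$, then after $n$ non-local edges we would have $\bot\in\Theta_t$, so $d(r)<n$.

In the starred case, put $\rho_t=\Theta_t^\Box\cap X$. In both cases, $w_t\subseteq\rho_t$. If $r\preceq t$, let $K_t$ consist of all types that include $\beta(w_t)$. Otherwise, put
\[
K_t=\{\Theta\cap X\mid\Theta\supseteq\Delta_t\text{ is prime}\}.
\]
Condition (C1) follows from the monotonicity just noted, and (C3) from (a). Conditions (C4) and (C6) follow from (b) and \eqref{eq:box}. Condition (C5) follows from (c) and the axiom $\bb B\to\bb\Box B$.

It remains to prove (C2). Let $Z\subseteq K_t$ and $z=\rho_t\cap\bigcap Z$. Then $z$ is an intersection of types, and $\beta(w_t)\subseteq z$.

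Suppose first that $r\preceq t$. We define $w$ by recursion on sentences. A letter or boxed sentence is in $w$ iff it is in $\beta(w_t)$. We treat $\bot$, $\wedge$ and $\vee$ as the definition of a type prescribes. An implication $C\to D$ is in $w$ iff it is in $z$, and $C\in w$ implies $D\in w$. By induction, $w\subseteq z$. It follows that $w$ is a type in $K_t$ that fits $z$.

Now suppose that $r\npreceq t$. Let $B=\bigwedge z$, let the $C_i$ list $X\setminus z$, let the $M_j$ list $\beta(X)\setminus w_t$, and put $D=\bigvee_iC_i\vee\bigvee_jM_j$. No $M_j$ belongs to $\Delta_t$, and in the starred case $\Box B\in\Delta_t$. Furthermore, no $B\to C_i$ belongs to $\Delta_t$. If $C_i$ is missing from a member of $Z$, this follows from the definition of $K_t$. Otherwise, we are in the starred case and $\Box C_i\notin\Delta_t$; but $(B\to C_i)\in\Delta_t$ would give $\Box(B\to C_i)\in\Delta_t$, and so $\Box C_i\in\Delta_t$.

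Since $\Delta_t$ is prime and closed, we conclude that it does not contain $(D\to B)\to D$. So some prime $\Theta\supseteq\Delta_t$ contains $D\to B$ and omits $D$. Choose such a $\Theta$ for which $w=\Theta\cap X$ is maximal. Then $w\in K_t$, $w\subseteq z$ and $\beta(w)=\beta(w_t)$. Suppose that $(C\to C')\in z\setminus w$ and $C\notin w$. Take a prime $\Theta'\supseteq\Theta$ that contains $C$ and omits $C'$. By maximality, $D\in\Theta'$. Then $B\in\Theta'$, so $(C\to C')\in\Theta'$, a contradiction. Thus $w$ fits $z$.
\end{proof}

\subsection{A Definable Valuation}\label{sec:label}

Fix a certificate for $A$, and take new letters $q_t$ for $t\in F$. The \emph{tree axioms} are $q_r$, the sentences $q_t\to q_s$ for $s\leq t$, and the sentences $\neg(q_s\wedge q_t)$ for incomparable $s$ and $t$. For a non-modal sentence $\varphi$ in these letters, we write $\vdash_F\varphi$ if $\varphi$ follows intuitionistically from the tree axioms. By the finite model property, this holds iff $\varphi$ is valid in all finite Kripke models of the tree axioms.

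In such a model, each node $u$ has a \emph{colour} $c(u)\in F$, determined by the condition that $u\Vdash q_t$ iff $t\leq c(u)$. The map $c$ is monotone. One such model is the \emph{local model}, which is the poset $(F,\preceq)$ with $c(t)=t$.

For each set $z=\rho_t\cap\bigcap Z$ with $Z\subseteq K_t$, choose a type $f_t(z)$ as in (C2). By (C3), we may take $f_t(z_t)=w_t$ when $t$ is not fast. In any finite model of the tree axioms, we now assign types $\tau(u)$ by downward recursion. Put $z(u)=\rho_{c(u)}\cap\bigcap_{v>u}\tau(v)$, and
\[
\tau(u)=\begin{cases}
z(u)&\text{if some $v>u$ has $c(v)=c(u)$ and $\tau(v)=z(u)$;}\\
f_{c(u)}(z(u))&\text{otherwise.}
\end{cases}
\]
By induction, using (C1), this is well defined, and
\begin{equation}\label{eq:tau}
\tau(u)\in K_{c(u)},\qquad\beta(\tau(u))=\beta(w_{c(u)}),\qquad\tau(u)\text{ fits }z(u).
\end{equation}
A \emph{label} is a pair $(t,w)$, where $t\in F$ and $w\subseteq\rho_t$ is a type. We order labels componentwise. Then $\ell(u)=(c(u),\tau(u))$ is a monotone map from nodes to labels.

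We define a sentence $o_\pi$ for each label $\pi=(t,w)$, by downward recursion on $\pi$. If we are in the starred case and $t$ is fast, let $o_\pi=q_t$. Otherwise, for $B\in\rho_t$ and $z$ in the domain of $f_t$, put
\begin{gather*}
\eta=\bigvee\{o_{\pi'}\mid\pi'>\pi\},\qquad\eta_B=\bigvee\{o_{(t',w')}\mid(t',w')>\pi,\ B\in w'\},\\
\alpha_z=\bigwedge_{B\in z}(\eta\to\eta_B)\wedge\bigwedge_{B\in\rho_t\setminus z}((\eta\to\eta_B)\to\eta),
\end{gather*}
and define
\begin{equation}\label{eq:o}
o_\pi=q_t\wedge\bigwedge_{t'>t}(q_{t'}\to\eta)\wedge\bigwedge_{z:\,f_t(z)\neq w}(\alpha_z\to\eta).
\end{equation}

\begin{lem}\label{lem:def}
In every finite model of the tree axioms, $u\Vdash o_\pi$ iff $\ell(u)\geq\pi$.
\end{lem}
\begin{proof}
We use downward induction on $\pi=(t,w)$. In the starred case with $t$ fast, we have $t\sqsubset t$. So $c(u)\geq t$ already implies $\tau(u)\supseteq\rho_t\supseteq w$, by (C6).

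In the remaining cases, the induction hypothesis says that $\eta$ is forced exactly at the nodes with label $>\pi$, and $\eta_B$ at those among them whose type contains $B$. Call $v$ \emph{critical} if $c(v)=t$, $v\nVdash\eta$, and all $v'>v$ force $\eta$. A critical node $v$ shares its label with no $v'>v$, so $\tau(v)=f_t(z(v))$. For $B\in\rho_t$, it forces $\eta\to\eta_B$ iff $B\in z(v)$, and it forces $(\eta\to\eta_B)\to\eta$ iff $B\notin z(v)$. Hence $v\Vdash\alpha_z$ iff $z=z(v)$.

Suppose that $\ell(u)\geq\pi$. Every $v\geq u$ forces $\eta$ or has label $\pi$, so $u$ forces the first two parts of \eqref{eq:o}. If $u\nVdash\alpha_z\to\eta$, take a maximal $v\geq u$ that forces $\alpha_z$ and not $\eta$. It is critical and has label $\pi$, so $f_t(z)=\tau(v)=w$. Thus $u$ also forces the third part.

Conversely, suppose that $u\Vdash o_\pi$. By downward induction on $u$, we may assume that $\ell(v)\geq\pi$ for all $v>u$. If $u\Vdash\eta$, we are done. Otherwise, $c(u)=t$. If some $v>u$ has label $\pi$, then $z(u)=w$, and the first clause for $\tau$ gives $\ell(u)=\pi$. If there is no such $v$, then $u$ is critical. It forces $\alpha_{z(u)}$ and not $\eta$, so \eqref{eq:o} gives $f_t(z(u))=w$. Again, $\ell(u)=\pi$.
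\end{proof}

For boxed $M\in X$, put $\theta_M=\bigvee\{q_t\mid M\in w_t\}$. For all other $B\in X$, put $\theta_B=\bigvee\{o_{(t,w)}\mid B\in w\}$. By \eqref{eq:tau} and Lemma \ref{lem:def}, we have $u\Vdash\theta_B$ iff $B\in\tau(u)$, for every $B\in X$.

\begin{lem}\label{lem:theta}
The following hold for sentences in $X$.
\begin{itemize}
\item[\textup{(i)}] Up to $\vdash_F$-equivalence, $\theta$ commutes with $\bot$, $\wedge$ and $\vee$.
\item[\textup{(ii)}] In the plain case, $\vdash_F\theta_{C\to D}\leftrightarrow(\theta_C\to\theta_D)$. In the starred case,
\[
\vdash_F\theta_{C\to D}\leftrightarrow\bigl((\theta_C\to\theta_D)\wedge\theta_{\Box(C\to D)}\bigr).
\]
\item[\textup{(iii)}] If $\Box B\in w_s$ and $s\sqsubset t$, then $\vdash_Fq_t\to\theta_B$.
\item[\textup{(iv)}] If $t$ is not fast, then $t\Vdash\theta_B$ in the local model iff $B\in w_t$.
\end{itemize}
\end{lem}
\begin{proof}
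Item (i) holds because each $\tau(u)$ is a type, and (iii) follows from (C1), (C4) and \eqref{eq:tau}. In the local model, the first clause for $\tau$ never applies. So if $t$ is not fast, downward induction gives $\tau(t)=f_t(z_t)=w_t$, which proves (iv).

In (ii), the direction from left to right follows from (C6) and the fact that $\tau(u)$ is a type included in $\rho_{c(u)}$. Suppose that $u$ forces the right-hand side. By downward induction, $(C\to D)\in\tau(v)$ for all $v>u$. By (C6), $(C\to D)\in\rho_{c(u)}$, so this implication lies in $z(u)$. If it were not in $\tau(u)$, we would have $C\in\tau(u)$, as $\tau(u)$ fits $z(u)$. But then $D\in\tau(u)$, and hence $(C\to D)\in\tau(u)$ after all.
\end{proof}

\section{The Arithmetical Completeness Theorem}\label{sec:ct}

In Section \ref{sec:sol}, we attach $\Sigma_1$-sentences $S_t$ to the nodes of an arbitrary marked tree. In Section \ref{sec:real}, we substitute them for the letters $q_t$ to obtain a realization. The completeness theorem follows in Section \ref{sec:main}.

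\subsection{A Solovay Function with Bounds}\label{sec:sol}

Let $F$ be a marked tree. Add a node $0$ that has $r$ as a modal child. We define a function $h\colon\mathbb N\to F\cup\{0\}$ and a \emph{bound} $b\colon\mathbb N\to\mathbb N$. Using the Diagonalization Lemma, we let their definition refer to the sentences
\[
S_t=\exists x\,(t\leq h(x)),\qquad J_s=\bigvee_{t>s}S_t,\qquad N_s=\bigvee_{t\nleq s}S_t,
\]
\[
L^n_t=\exists x\,(h(x)=t\wedge b(x)\geq n)\wedge\neg J_t.
\]
Here $t$ ranges over $F$, and $s$ over $F\cup\{0\}$. There are two kinds of \emph{requests}.
\begin{itemize}
\item[(a)] If $t$ is not fast, a $U^c_n$-proof of $\neg L^n_t$ is a request for $(t,n)$.
\item[(b)] If $t$ is fast, a witness for the $\Sigma_1$-sentence $\bb N_t$ is a request for $(t,0)$.
\end{itemize}
At each stage we consider at most one request, in a primitive recursive manner such that every request is considered at arbitrarily late stages. We start with $h(0)=b(0)=0$. A request for $(t,n)$ considered at stage $x$ is \emph{granted} if
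\[
h(x)<t,\quad\text{and}\quad h(x)\prec t\text{ implies }n\leq b(x).
\]
In that case, $h(x+1)=t$ and $b(x+1)=n$. Otherwise, both values stay the same. Thus $h$ moves up along a branch, $b$ changes only when $h$ does, and a move along local edges never raises $b$. These facts are verifiable in $\ha$ and in $\mathrm I\Sigma_1$.

For $s\in F$, we also put $E_s=\bigvee\{S_t\mid s\sqsubset t\}$ and $G_s=\bigvee\{S_t\mid t>s,\ t\text{ fast}\}$.

\begin{lem}\label{lem:sol}
For $s,t\in F$, the theory $\ha$ proves:
\begin{itemize}
\item[\textup{(i)}] $S_t\to S_s$ if $s\leq t$, and $\neg(S_s\wedge S_t)$ if $s$ and $t$ are incomparable;
\item[\textup{(ii)}] $S_s\to\Box_UE_s$;
\item[\textup{(iii)}] $S_s\to\bb J_s$ and $S_s\to\bb G_s$;
\item[\textup{(iv)}] $\bb N_t\to N_s$, if $t$ is a fast child of $s$.
\end{itemize}
\end{lem}
\begin{proof}
Item (i) holds because $h$ is monotone. For the other items, we may argue in $\pa$.

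(ii) If $s$ is fast, then $S_s$ is a disjunct of $E_s$, and we use $\Sigma_1$-completeness. Suppose that $s$ is not fast and $h(x)\geq s$, and let $n=b(x)$. These facts are provable in $U^c$. Reason in $U^c$ and assume $\neg E_s$. From stage $x$ onwards, $h$ stays among the nodes $\succeq s$, so $b$ does not increase. The final value $(t,m)$ of $(h,b)$ therefore has $s\preceq t$ and $m\leq n$. Since $t$ is not fast, this value was requested by a $U^c_m$-proof of $\neg L^m_t$. Reflection, applied to the finitely many possible pairs $(t,m)$, gives $\neg L^m_t$. But $L^m_t$ holds, a contradiction. Hence $U^c$ proves $E_s$, and so does $U$.

(iii) If $s$ is not fast, then $E_s$ implies $J_s$, so $S_s\to\bb J_s$ follows from (ii). Let $s$ be fast and assume $S_s$. If $J_s$ holds, then $\bb J_s$ by $\Sigma_1$-completeness. Otherwise, $h$ takes the value $s$, so $\bb N_s$. We also have $\bb S_s$, and $S_s\wedge N_s$ implies $J_s$ by (i). Again, $\bb J_s$.

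Next, we show by downward induction on $s$ that $\vdash_\ha J_s\to\Box_T^kG_s$ for all large $k$. Let $v>s$. If $v$ is fast, then $S_v$ implies the $\Sigma_1$-sentence $G_s$. If not, then $S_v$ implies $\Box_TJ_v$ by (ii). By the induction hypothesis, it implies $\Box^k_TG_v$ for all large $k$, and hence $\Box^k_TG_s$. This completes the induction. By absorption, $\bb J_s$ implies $\bb G_s$.

(iv) If $\neg N_s$, then $h(x)\leq s<t$ for all $x$. A request for $(t,0)$ would then be granted, which is impossible.
\end{proof}

We write $\varphi(\vec S)$ for the result of substituting $S_t$ for each $q_t$ in $\varphi$.

\begin{lem}\label{lem:refute}
Let $t$ be a modal child of $s\in F\cup\{0\}$, and suppose that $t\nVdash\varphi$ in the local model. Then $\vdash_\ha\Box_U\varphi(\vec S)\to N_s$.
\end{lem}
\begin{proof}
We argue in $\pa$. Given $n$, write $\vdash_n$ and $\Box_n$ for provability in $U^c_n$. Put $R=\bigvee_{t\preceq v}L^n_v$ and
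\[
\boxdot C=(R\to C)\wedge\Box_n(R\to C).
\]
Let the translation $(\cdot)^\bullet$ fix atomic formulae and commute with $\wedge$, $\vee$ and $\exists$, and put $(C\to D)^\bullet=\boxdot(C^\bullet\to D^\bullet)$ and $(\forall x\,C)^\bullet=\boxdot\forall x\,C^\bullet$. By induction on formulae, using formalized $\Sigma_1$-completeness, we have
\begin{equation}\label{eq:bullet}
\vdash_nC^\bullet\to\Box_nC^\bullet,\qquad\text{and}\qquad\vdash_nR\to(S^\bullet\leftrightarrow S)\quad\text{for }S\in\Sigma_1.
\end{equation}

\emph{Claim 1. If $\vdash_UC$, then $\vdash_nR\to C^\bullet$ for some $n$.}

Fix a derivation of $C$. The quantifier complexity of the translation of a formula does not depend on $n$. So we can choose $n$ such that $U^c_n$ has induction for the translations of all induction formulae in the derivation, and contains the members of $\Gamma$ that it uses. We show by induction that $\vdash_nR\wedge\bigwedge\Pi^\bullet\to D^\bullet$ for each sequent $\Pi\vdash D$ of the derivation.

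If $\vdash_nR\wedge\bigwedge\Pi^\bullet\to H$, then necessitation and \eqref{eq:bullet} give $\vdash_n\bigwedge\Pi^\bullet\to\boxdot H$. This deals with the introduction rules for $\to$ and $\forall$. Their elimination rules follow from $R\wedge\boxdot H\to H$. The other rules are immediate, since the translation commutes with substitution up to provable equivalence. By the same observations, the translation of the induction axiom for $D$ follows from induction for $D^\bullet$. The translations of the remaining axioms, which are at most $\Pi_2$, follow from these axioms and \eqref{eq:bullet}.

\emph{Claim 2. Let $t\preceq v$. If $v\Vdash\psi$ in the local model, then $\vdash_nL^n_v\to\psi(\vec S)^\bullet$. Otherwise, $\vdash_nL^n_v\to\neg\,\psi(\vec S)^\bullet$.}

We use induction on $\psi$. The sentence $L^n_v$ implies $R$ and determines the final value of $h$, so the atomic case follows from \eqref{eq:bullet}. The cases of $\wedge$ and $\vee$ are immediate. Let $\psi$ be $\psi_0\to\psi_1$, and write $H$ for $\psi_0(\vec S)^\bullet\to\psi_1(\vec S)^\bullet$.

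If $v\Vdash\psi$, then $\vdash_nL^n_{v'}\to H$ for all $v'\succeq v$. Since $S_v\wedge R$ implies one of these sentences $L^n_{v'}$, we get $\vdash_nS_v\to(R\to H)$. By $\Sigma_1$-completeness, $\vdash_nS_v\to\boxdot H$, which suffices.

If $v\nVdash\psi$, then $\vdash_nL^n_{v'}\to\neg(R\to H)$ for some $v'\succeq v$. If $v'=v$, we are done. Otherwise, reason in $U^c_n$ and assume $L^n_v$ and $\boxdot H$. Then $\Box_n\neg L^n_{v'}$, so there is a request for $(v',n)$. At all late stages, $h$ has value $v$ and $b$ has value at least $n$. So the request is granted, contradicting $\neg J_v$. This proves the claim.

Now suppose that $\vdash_U\varphi(\vec S)$. By the two claims, $\vdash_n\neg L^n_t$ for some $n$, so there is a request for $(t,n)$. If $\neg N_s$, then $h(x)\leq s$ for all $x$. Since the edge from $s$ to $t$ is not local, the request would be granted, which is impossible. Hence $N_s$.
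\end{proof}

\subsection{The Realization}\label{sec:real}

Fix a certificate for $A$, and apply Section \ref{sec:sol} to its tree. For $B\in X$, put $[B]=\theta_B(\vec S)$. Let $\sigma$ be a realization with $\sigma(p)=[p]$ for the letters $p\in X$.

We write $\vdash_rC$ for $\vdash_\ha S_r\to C$. By Lemma \ref{lem:sol}(i), $\vdash_F\varphi$ implies $\vdash_r\varphi(\vec S)$. Since $S_r$ is $\Sigma_1$, we also know that $\vdash_rC$ implies $\vdash_r\Box_UC$ and $\vdash_r\bb C$.

\begin{lem}\label{lem:box}
If $\Box B\in X$, then $\vdash_r\Box_U[B]\leftrightarrow[\Box B]$. If $\bb B\in X$, then $\vdash_r\bb[\Box B]\leftrightarrow[\bb B]$.
\end{lem}
\begin{proof}
All four sentences are $\Sigma_1$, so we may reason in $\pa$. Assume $S_r$, and let $s$ be the largest node such that $S_s$ holds. Then $\neg N_s$, and for boxed $M\in X$, the sentence $[M]$ holds iff $M\in w_s$.

If $\Box B\in w_s$, then $\vdash_\ha E_s\to[B]$ by Lemma \ref{lem:theta}(iii). So $\Box_U[B]$, by Lemma \ref{lem:sol}(ii). If $\Box B\notin w_s$, then by (C4) and Lemma \ref{lem:theta}(iv), $s$ has a modal child that does not force $\theta_B$ in the local model. So $\neg\Box_U[B]$, by Lemma \ref{lem:refute}.

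If $\bb B\in w_s$, then $\vdash_\ha G_s\to[\Box B]$ by (C5). So $\bb[\Box B]$, by Lemma \ref{lem:sol}(iii). If $\bb B\notin w_s$, then $s$ has a fast child $t$ with $\Box B\notin w_t$. By (C1), $\vdash_\ha[\Box B]\to N_t$. So $\neg\bb[\Box B]$, by Lemma \ref{lem:sol}(iv).
\end{proof}

The next lemma is what makes the realization usable in $U^\ast$.

\begin{lem}\label{lem:inv}
In the starred case, $\vdash_\ha[B]^U\leftrightarrow[B]$ for all $B\in X$.
\end{lem}
\begin{proof}
It suffices to show that $\vdash_\ha o_\pi(\vec S)^U\leftrightarrow o_\pi(\vec S)$, which we do by downward induction on $\pi=(t,w)$. If $t$ is fast, then $o_\pi(\vec S)$ is the $\Sigma_1$-sentence $S_t$. Suppose that $t$ is not fast. Call a sentence $H$ \emph{stable} if $\vdash_\ha S_t\to(H^U\leftrightarrow H)$. Both $o_\pi(\vec S)$ and its translation imply $S_t$, so we need only show that $o_\pi(\vec S)$ is stable.

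The stable sentences include all $S_v$ and all $o_{\pi'}(\vec S)$ with $\pi'>\pi$, and they are closed under $\wedge$ and $\vee$. Suppose that $H_0$ and $H_1$ are stable and that $\vdash_\ha E_t\to H_1$. Since $E_t$ implies $S_t$, we get $\vdash_\ha E_t\to H_1^U$. By Lemma \ref{lem:sol}(ii), $S_t$ then implies $\Box_U(H_0^U\to H_1^U)$. So $H_0\to H_1$ is stable.

Every implication introduced in the construction of \eqref{eq:o} has conclusion $\eta$ or $\eta_B$, where $B\in\rho_t$. If $t\sqsubset c(u)$, then $c(u)>t$, and $\tau(u)\supseteq\rho_t\supseteq w$ by (C6). So $u$ forces $\eta$ and all these $\eta_B$. Hence $\ha$ proves $E_t\to\eta(\vec S)$ and $E_t\to\eta_B(\vec S)$, and $o_\pi(\vec S)$ is stable.
\end{proof}

Let $B'$ be $(\sigma B)^U$ in the starred case, and $\sigma B$ in the plain case. In both cases, $\vdash_T\sigma B$ iff $\vdash_UB'$.

\begin{thm}\label{thm:truth}
For all $B\in X$, we have $\vdash_rB'\leftrightarrow[B]$.
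\end{thm}
\begin{proof}
We use induction on $B$. For letters, the claim is trivial or follows from Lemma \ref{lem:inv}. For $\bot$, $\wedge$ and $\vee$, and for $\to$ in the plain case, it follows from Lemma \ref{lem:theta}. Over $\ha$, the sentence $(\Box C)'$ is equivalent to $\Box_UC'$, and $(\bb C)'$ is equivalent to $\bb(\Box C)'$. So Lemma \ref{lem:box} gives the claim first for $\Box C$, and then for $\bb C$.

It remains to treat $B=(C\to D)$ in the starred case. Write $H$ for $[C]\to[D]$. The induction hypothesis gives $\vdash_rB'\leftrightarrow(H\wedge\Box_UH)$. Lemmata \ref{lem:theta}(ii) and \ref{lem:box} give
\[
\vdash_r[B]\leftrightarrow(H\wedge\Box_U[B]).
\]
From this, we get $\vdash_r\Box_U[B]\to\Box_UH$, and also $\vdash_r\Box_UH\to\Box_U(\Box_U[B]\to[B])$. By L\"ob's Theorem, $\vdash_r\Box_UH\leftrightarrow\Box_U[B]$, and the claim follows.
\end{proof}

\subsection{Completeness and Decidability}\label{sec:main}

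The \emph{height} of $U$ is the least $n$ such that $\vdash_U\Box_U^n\bot$. It is infinite if there is no such $n$, as is the case when $U$ is $\Sigma_1$-sound. By Proposition \ref{prop:star}, $U$ and $U^\ast$ have the same height.

\begin{thm}\label{thm:main}
Let $U$ be a $\Pi_2$-extension of $\ha$.
\begin{itemize}
\item[\textup{(i)}] If $U$ has infinite height, then the provability logic of $U^\ast$ is $\iH^\ast$. If $U$ has height $n$, then this logic consists of the $A$ such that $\vdash_{\iH^\ast}\Box^n\bot\to A$.
\item[\textup{(ii)}] Suppose that $\bb$ absorbs $\Box_{U^\ast}$, and that $U^\ast$ proves none of the sentences $\bb^n\bot$. Then the joint logic of $\Box_{U^\ast}$ and $\bb$ is $\iH^\ast_2$.
\item[\textup{(iii)}] The logics $\iH^\ast$ and $\iH^\ast_2$ are decidable.
\end{itemize}
The same statements hold with $U$, $\iH$ and $\iH_2$ in place of $U^\ast$, $\iH^\ast$ and $\iH^\ast_2$.
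\end{thm}
\begin{proof}
Soundness follows from Proposition \ref{prop:sound}. For completeness, suppose that $A$ is not in the stated logic. By Proposition \ref{prop:cert}, it has a certificate; in (i), we can take $d(r)$ smaller than the height of $U$. Let $\sigma$ be the associated realization, and suppose that $\vdash_T\sigma A$.

By Theorem \ref{thm:truth}, $\vdash_US_r\to[A]$. By (C1) and Lemma \ref{lem:theta}(iv), $r$ does not force $q_r\to\theta_A$ in the local model. We apply Lemma \ref{lem:refute} with $s=0$ and $t=r$. Since $\ha$ is sound, it follows that $N_0$ is true. So $S_r$ is true.

(i) By Lemma \ref{lem:sol}(ii), $\Box_UE_r$ is true, so $\vdash_UE_r$. There are no fast nodes, so $s\sqsubset t$ implies $d(t)<d(s)$. Lemma \ref{lem:sol}(ii) and downward induction now give $\vdash_\ha E_s\to\Box_U^{d(s)}\bot$. Thus $\vdash_U\Box_U^{d(r)}\bot$, contrary to the choice of the certificate.

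(ii) By Lemma \ref{lem:sol}(iii) and downward induction, each $S_s$ implies some $\bb^n\bot$ over $\ha$. So one of the $\Sigma_1$-sentences $\bb^n\bot$ is true, and hence provable in $T$. This contradicts the hypothesis.

(iii) Take $U=\ha$, and take fast provability for $\bb$. The argument above shows that a sentence with a certificate has an unprovable realization, and so is not a theorem of $\Lambda$. Hence $\nvdash_\Lambda A$ iff $A$ has a certificate within the bounds of Proposition \ref{prop:cert}. This can be checked by a finite search.
\end{proof}

\begin{rem}\label{rem:sigma}
The same proof yields the logics for $\Sigma_1$-realizations. One counts the proposition letters as boxed, and adds the axioms $p\to\Box p$. These axioms keep the inclusion $\beta(\Theta)\subseteq\Theta^\Box$ valid, and $\theta_p$ becomes a disjunction of letters $q_t$, so that $\sigma(p)$ is $\Sigma_1$. For ordinary provability in $\ha$ and $\ha^\ast$, this gives other axiomatizations of the logics found in \cite{AM18,AM19}. \fin
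\end{rem}

\section{Applications and a Counterexample}\label{sec:app}

We first specialize the completeness theorem to $\ha^\ast$ and to $\ha$. We then turn to the richer language of preservativity, where the expected completeness theorem fails.

\subsection{The Provability Logic of $\ha^\ast$}

\begin{cor}
The provability logic of $\ha^\ast$ is $\iH^\ast$, and the joint logic of ordinary and fast provability in $\ha^\ast$ is $\iH_2^\ast$. Both are decidable.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:main} to the sound theory $U=\ha$.
\end{proof}

By \cite[Theorem 4.2.2]{VZ}, the fragment of $\iH_2^\ast$ in which only $\bb$ occurs is $\iGLC$.

\begin{rem}\label{rem:differ}
The logic $\iH^\ast$ lies strictly between $\iGLC$ and the $\Sigma_1$-provability logic of $\ha^\ast$. For the first inclusion, consider Mojtahedi's example from \cite[Remark 4.2.3]{VZ}:
\[
\Box(\Box\bot\to(\neg p\to q_0\vee q_1))\to\Box(\Box\bot\to(\neg p\to q_0)\vee(\neg p\to q_1)).
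\]
It follows from $(\mathrm V^\ast)$ with $B=\neg p$, $D=p\vee q_0\vee q_1$ and the guard $\Box\bot\to(\cdot)$. For the second inclusion, consider
\[
\Box(\Box\bot\to(\neg\neg p\to p))\to\Box(\Box\bot\to\neg p\vee p).
\]
This is valid for $\Sigma_1$-realizations, by Remark \ref{rem:sigma} with $B=p$, $D=\neg p\vee p$ and the same guard. Suppose that it were valid for all realizations. Substituting $\neg q$ for $p$ and using $\Sigma_1$-soundness, we would find that $\Box\bot\to\neg\neg q\vee\neg q$ is in $\iH^\ast$. This is impossible, because replacing all boxed sentences by $\top$ turns theorems of $\iH^\ast$ into intuitionistic tautologies. \fin
\end{rem}

\subsection{Ordinary and Fast Provability in $\ha$}

The plain case of Theorem \ref{thm:main} shows that the provability logic of $\ha$ is the decidable logic $\iH$. This recovers the main result of \cite{Moj}, with a different axiomatization. It is shown in \cite{VZ} that fast and ordinary provability in $\ha$ have the same logic for $\Sigma_1$-realizations. We can now remove the restriction on realizations.

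\begin{thm}\label{thm:fast}
Suppose that $\bb$ absorbs $\Box_U$, and that $U$ proves none of the sentences $\bb^n\bot$. Then the logic of $\bb$ in $U$ is $\iH$. In particular, the fast provability logic of $\ha$ is $\iH$.
\end{thm}
\begin{proof}
Using $\bb A\leftrightarrow\bb\Box A$, one derives in $\iH_2$ the axioms of $\iH$ with $\bb$ in place of $\Box$. This gives soundness.

Suppose that $\nvdash_\iH A$, and take a unimodal certificate for $A$, with tree $F$. Form $F'$ by replacing each modal edge from $s$ to $t$ by a fast edge from $s$ to a new node $t^-$, followed by a modal edge from $t^-$ to $t$. Apply Section \ref{sec:sol} to $F'$, and mark the resulting sentences with primes. For $t\in F$, put $S_t=S'_{t^-}$ if $t^-$ exists, and $S_t=S'_t$ otherwise. Define $E_s$, $N_s$ and $[B]$ from these sentences as before.

Lemma \ref{lem:sol}(i) holds for the $S_t$, and Lemma \ref{lem:sol}(iii) for $F'$ gives $\vdash_\ha S_s\to\bb E_s$. Let $t$ be a modal child of $s\in F$ that does not force $\varphi$ in the local model. At nodes of $F$, the letters $q_v$ and $q_{v^-}$ have the same truth value, so Lemma \ref{lem:refute} gives $\vdash_\ha\Box_U\varphi(\vec S)\to N'_{t^-}$. By absorption and Lemma \ref{lem:sol}(iv), $\bb\varphi(\vec S)$ implies $N'_s$, and hence $N_s$.

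With these three facts, the unimodal plain cases of Lemma \ref{lem:box} and Theorem \ref{thm:truth} go through with $\bb$ in place of $\Box_U$. If $U$ proved the resulting realization of $A$, it would therefore prove $S_r\to[A]$. By Lemma \ref{lem:refute}, $S'_r$ would be true. This is impossible, as in the proof of Theorem \ref{thm:main}(ii).
\end{proof}

\subsection{Iemhoff's Conjecture}

The language of preservativity logic has a binary connective $\rhd$, and $\Box A$ abbreviates $\top\rhd A$. Realizations read $\rhd$ as the formalization of the relation from Section \ref{sec:sound}, for $U=\ha$. The logic $\iPH$ extends intuitionistic propositional logic by necessitation and the following schemes:
\begin{itemize}
\item[(P1)] $\Box(A\to B)\to(A\rhd B)$;
\item[(P2)] $(A\rhd B)\wedge(B\rhd C)\to(A\rhd C)$;
\item[(P3)] $(A\rhd B)\wedge(A\rhd C)\to(A\rhd(B\wedge C))$;
\item[(P4)] $(A\rhd C)\wedge(B\rhd C)\to((A\vee B)\rhd C)$;
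\item[(P5)] $A\rhd\Box A$ and $(\Box A\to A)\rhd A$;
\item[(P6)] $(A\rhd B)\to((\Box C\to A)\rhd(\Box C\to B))$;
\item[(P7)] $(\chi\to A_{n+1}\vee A_{n+2})\rhd\bigvee_{i=1}^{n+2}(\chi)(A_i)$, where $\chi=\bigwedge_{i=1}^n(A_i\to B_i)$.
\end{itemize}
Here $(\chi)(A)$ is $A$ if $A$ is built by disjunction from $\top$, $\bot$ and sentences $\Box C$. The operation $(\chi)(\cdot)$ commutes with $\wedge$, and $(\chi)(A)$ is $\chi\to A$ in all other cases.

Iemhoff \cite{Iem03} conjectured that $\iPH$ is the preservativity logic of $\ha$. The question is also raised in \cite[Section 5.4]{LV}, and is listed as open in \cite{Moj}. The answer is negative, because $\iPH$ does not reflect the fact that preservativity statements are $\Pi_2$.

\begin{thm}\label{thm:iph}
All realizations of $\Box\neg\neg(p\rhd\bot)\to\Box(p\rhd\bot)$ are provable in $\ha$, but this sentence is not a theorem of $\iPH$.
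\end{thm}
\begin{proof}
Any realization $C$ of $p\rhd\bot$ is equivalent over $\ha$ to a $\Pi_2$-sentence. If $\ha$ proves $\neg\neg C$, then $\pa$ proves $C$, and so $\ha$ proves $C$. By Proposition \ref{prop:standard}(i), this is verifiable, which gives the first statement.

For the second, we use Kripke models with a partial order $\leq$ and a relation $R$ such that $a\leq b\mathrel{R}c$ implies $a\mathrel{R}c$. A node forces $A\rhd B$ iff each of its $R$-successors that forces $A$ also forces $B$. In every such model, (P1)--(P4) are valid, and the rules preserve validity.

Start with two nodes $y<x$. For each finite set $Z$ of nodes already constructed, including the empty set, add a node $u_Z$ whose strict successors are the nodes that are $\geq$ some member of $Z$. Repeat this $\omega$ times, and call the resulting poset $Y$. Add a node $v$ below all of $Y$, and a node $w$ that is incomparable with all other nodes. Let $R$ consist of
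\[
w\mathrel{R}v,\qquad w\mathrel{R}y,\qquad v\mathrel{R}y,\qquad v\mathrel{R}x,\qquad u_Z\mathrel{R}y\quad\text{for all }Z.
\]
The condition on $R$ is satisfied. Let $p$ be true at $x$ only. Then $p\rhd\bot$ holds throughout $Y$ and fails at $v$. So $w$ forces $\Box\neg\neg(p\rhd\bot)$ and does not force $\Box(p\rhd\bot)$.

It remains to verify (P5)--(P7). The only $R$-successors in the model are $v$, $y$ and $x$. The nodes $x$ and $y$ force every $\Box C$, while $v$ and the $u_Z$ force $\Box C$ iff $y\Vdash C$.

For (P5), only the successor $v$ needs attention. If $v\Vdash A$, then $y\Vdash A$, so $v\Vdash\Box A$. If $v\Vdash\Box A\to A$, then $y\Vdash A$, so $v\Vdash\Box A$, and so $v\Vdash A$.

For (P6), suppose that $a\Vdash A\rhd B$, $a\mathrel{R}m$ and $m\Vdash\Box C\to A$. If $m\Vdash\Box C$, then $m$ forces $A$, and hence $B$. Otherwise, $m=v$ and $a=w$, and the nodes above $v$ that force $\Box C$ are exactly $y$ and $x$. Now $y\Vdash A$ and $w\mathrel{R}y$, so $y\Vdash B$. In both cases, $m\Vdash\Box C\to B$.

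For (P7), suppose that $m\in\{v,y,x\}$ forces none of the $(\chi)(A_i)$. For each $i$, either $A_i$ implies a possibly empty disjunction of boxed sentences that fails at $m$, or some $m_i\geq m$ forces $\chi$ and not $A_i$. Let $Z$ be the set of the $m_i$ chosen in the second case. If $m=v$, let $u$ be $v$ when $v\in Z$, and $u_Z$ otherwise. If $m\neq v$, let $u$ be the least element of $Z\cup\{x\}$.

In all cases, $u\geq m$ forces the same boxed sentences as $m$, and $u$ is $\leq$ each member of $Z$. So $u$ forces no $A_i$. Every strict successor of $u$ is $\geq$ some member of $Z$, and therefore forces $\chi$. It follows that $u\Vdash\chi$. Hence $m\nVdash\chi\to A_{n+1}\vee A_{n+2}$, as required.
\end{proof}

\section{Conclusion}

We set out to find the logic of ordinary provability in $\ha^\ast$, which the completeness theorem of \cite{VZ} leaves undetermined. We obtained the following results.
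\begin{itemize}
\item[(i)] The provability logic of $\ha^\ast$ is the decidable logic $\iH^\ast$.
\item[(ii)] The joint logic of ordinary and fast provability in $\ha^\ast$ is the decidable logic $\iH^\ast_2$.
\item[(iii)] For every $\Pi_2$-extension $U$ of $\ha$, the provability logics of $U^\ast$ and $U$ depend only on the height of $U$, and we have axiomatized them all.
\item[(iv)] Fast and ordinary provability in $\ha$ have the same logic $\iH$ for arbitrary realizations, and their joint logic is $\iH_2$.
\item[(v)] The logic $\iPH$ is not the preservativity logic of $\ha$.
\end{itemize}
Our proofs use verifiable reflection, so they do not give the joint logic of an arbitrary good pair in the sense of \cite{VZ}. In particular, they do not cover the pair built from slow provability. The problem of axiomatizing the preservativity logic of $\ha$ also remains open.

\end{document}
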